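\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\ad{\mathrm{ad}}
\newcommand\der{\mathrm{der}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemm}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theor]{Remark}

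\begin{document}

\title{On the smooth models of Shimura varieties at ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A modular curve has good reduction at the primes not dividing its level. Work of Kottwitz, Kisin and others extends this to Shimura varieties with hyperspecial level at $p$. When the group is ramified at $p$ there is no hyperspecial level, and the canonical integral model is usually singular. It can sometimes be repaired after an extension of the base. Pappas and Rapoport \cite{PR} introduced \emph{splitting models} for this purpose, and Bijakowski and Hernandez \cite{BH} proved that for PEL data with self-dual level these are smooth, unless a prime falls in the ramified unitary case (AR). Their appendix shows that in case (AR) the model is singular.

Such a statement concerns one model, and leaves open whether a better one exists. He, Pappas and Rapoport \cite[\S1]{HPR} separate the two questions: is the canonical model smooth, and is \emph{some} model smooth? They answer the first when no ramified restriction of scalars occurs. They describe the second as out of reach beyond modular curves, for which $\ell$-adic cohomology decides it. This article answers the second question for Shimura varieties of Hodge type, at the parahoric levels where the $\mu$-ordinary locus is dense. The ramification of the group and of the base field is arbitrary.

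Let $p$ be odd and let $(G,X)$ be a Shimura datum of Hodge type with $G^\ad$ simple over $\QQ$. Let $\Sh$ be the Shimura variety of level $K_pK^p$, with $K_p$ parahoric and $K^p$ sufficiently small. Let $\breve E$ be the completed maximal unramified extension of the reflex field at a place above $p$, and let $L/\breve E$ be finite. By a \emph{smooth model} of $\Sh$ over $\OO_L$ we mean a smooth projective $\OO_L$-scheme $Y$, with a relative strict normal crossings divisor $D$, such that $(Y_L,D_L)$ is a toroidal compactification of $\Sh_L$. If $\Sh$ is compact, this is simply a smooth projective scheme with generic fiber $\Sh_L$. No abelian scheme or Hecke action is assumed on $Y$.

Write $G^\ad_{\breve\QQ_p}=\prod_i\Res_{F_i/\breve\QQ_p}H_i$ with $H_i$ absolutely simple, and let $\mathcal H_i$ be the parahoric model of $H_i$ given by $K_p$. The Hodge cocharacter has one component $\mu_\tau$ for each embedding $\tau:F_i\to\overline L$. Let $\Sigma^+$ be the set of those $\tau$ (for all $i$) with $\mu_\tau\neq1$.

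\begin{theor}\label{thm1}
Assume that the $\mu$-ordinary locus is dense in the special fiber of the canonical integral model. If $\Sh$ has a smooth model over $\OO_L$, then for every $\tau:F_i\to\overline L$ in $\Sigma^+$:
\begin{enumerate}
\item[(a)] $\mathcal H_i$ is hyperspecial, or $(H_i,\mu_\tau,\mathcal H_i)$ is of exotic good reduction type;
\item[(b)] $\tau(F_i)\subset L$.
\end{enumerate}
Conversely, if \textup{(a)} and \textup{(b)} hold, the splitting models are defined and smooth over $\OO_L$. In particular, a compact $\Sh$ has a smooth model over $\OO_L$ if and only if \textup{(a)} and \textup{(b)} hold.
\end{theor}

The exotic triples form a short list, recalled in \S\ref{locmod}. The density hypothesis holds whenever $K_p$ is special over $\breve\QQ_p$ \cite[Corollary 1.3.16]{KMS}, and for every parahoric when $G$ is residually split at $p$ \cite{HN}. The existence half of the theorem is essentially known \cite{PR,BH,Le,vdH}; the new part is the necessity. It comes from a description of all smooth models.

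\begin{theor}\label{thm2}
Under the same assumption, let $(Y,D)$ be a smooth model and let $S$ be the canonical integral model over $\OO_L$. The identity of $\Sh_L$ extends to a projective morphism $Y\smallsetminus D\to S$. Zariski locally on $S$, the scheme $Y\smallsetminus D$ is the Pappas--Rapoport splitting model for some ordering of $\Sigma^+$.
\end{theor}

Thus the construction of Pappas and Rapoport is forced by the generic fiber. The exclusion of case (AR) in \cite{BH} is forced as well, although cohomology does not detect it.

\begin{cor}\label{corAR}
Let $G$ be the unitary similitude group of a hermitian space of odd dimension for a CM extension $F/F^+$. Suppose that at each prime of $F^+$ above $p$ the parahoric level is given by a lattice which is self-dual for a multiple of the form. Suppose that one of these primes ramifies in $F$ and carries an embedding of indefinite signature. Then $\Sh$ has no smooth model over any $\OO_L$. If $\Sh$ is compact, its $\ell$-adic cohomology is nevertheless potentially unramified.
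\end{cor}

The proof has two parts. In Section \ref{sec3} we show that $K_Y+D$ is nef on the special fiber, by adapting the hard Lefschetz method of Wi\'sniewski \cite{Wi}. An argument in the spirit of Matsusaka and Mumford \cite{MM} then gives the map to $S$. In Section \ref{sec4} we use nearby cycles to show that $H^2$ of each fiber of this map is spanned by automorphic line bundles. An ample line bundle on $Y$ is therefore, on each fiber, a combination of these. Sorting the coefficients gives the ordering of $\Sigma^+$.

We prove nothing about levels that are not parahoric, parahoric levels where the $\mu$-ordinary locus is not dense, non-projective models, or semistable models.

\section{Shimura datum, local models and Pappas--Rapoport models}

\subsection{Shimura datum}

Put $\OO=\OO_L$, $k=\overline{\mathbb F}_p$ and $d=\dim\Sh$, and let $\ell$ denote a prime different from $p$. Choose a Hodge embedding $G\subset\mathrm{GSp}(V)$ such that $K_p$ fixes a self-dual lattice. It gives a finite map from $\Sh_L$ to the generic fiber of a Siegel moduli scheme $\mathcal A$ over $\OO$, with full level $N\ge3$ prime to $p$. Let $S\subset S^*$ be the normalizations in $\Sh_L$ of $\mathcal A$ and of its minimal compactification. Let $A$ be the abelian scheme on $S$, and $\omega$ the Hodge line bundle, which is ample on $S^*$.

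The scheme $S$ is the canonical integral model \cite{DvHKZ,DY}. Let $M$ be its local model over $\OO$, and put $\mathcal G=\prod_i\Res\mathcal H_i$. We use the following known facts.
\begin{itemize}
\item[(S1)] There is a $\mathcal G$-torsor $P\to S$ with a smooth equivariant map $P\to M$ \cite[\S1.1]{KPZ}. This map is surjective, that is, all Kottwitz--Rapoport strata are non-empty. See \cite[\S8]{Zh}; in general this follows from the non-emptiness of the basic locus \cite{KMS} and its uniformization \cite{DvHKZ}.
\item[(S2)] $S_k$ is dense in $S^*_k$, because the toroidal boundary is flat \cite{MP}.
\item[(S3)] On the $\mu$-ordinary locus, which is open in $S_k$, the groups $A_s[p^\infty]$ fall into finitely many isomorphism classes. Indeed their Frobenius is integrally $\sigma$-conjugate to a translation by a Weyl conjugate of $\mu$ \cite[\S2]{KZ}.
\end{itemize}

\subsection{Local models}\label{locmod}

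We have $M_{\overline L}=\prod_{\tau\in\Sigma^+}\mathcal F_\tau$, where $\mathcal F_\tau$ is a flag variety of Picard number one. The $H_i$ are tamely ramified, since $p$ is odd and the datum is of Hodge type. Let $M_\tau$ be the local model of $(H_i,\mu_\tau,\mathcal H_i)$; its generic fiber is $\mathcal F_\tau$.

By \cite[Theorem 1.2]{HPR}, for $\tau\in\Sigma^+$ the scheme $M_\tau$ is smooth if and only if $\mathcal H_i$ is hyperspecial or the triple is \emph{exotic}. The exotic triples are:
\begin{itemize}
\item a ramified unitary group of signature $(n-1,1)$, with a $\pi$-modular ($n$ even) or almost $\pi$-modular ($n$ odd) lattice;
\item a ramified even orthogonal group, with a spinor coweight and an almost self-dual lattice.
\end{itemize}
Condition (a) therefore says that all the $M_\tau$ are smooth.

The special fibers of $M$ and $M_\tau$ are reduced, and are unions of normal Schubert varieties indexed by the admissible set \cite{PZ,Le,KPZ}.

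\begin{lemm}\label{irred}
If $M_k$ is irreducible, then so is each $M_{\tau,k}$.
\end{lemm}

\begin{proof}
Fix $i$. Let $W_0$ be the relative Weyl group of $H_i$, and $W_{\mathcal H}$ the image in $W_0$ of the Weyl group of $\mathcal H_i$. The irreducible components of the admissible locus of a coweight $\nu$ are indexed by $W_{\mathcal H}\backslash W_0/\mathrm{Stab}(\nu)$ \cite[Theorem 4.2]{HR}. For $M_\tau$ this coweight is the dominant image $\bar\mu_\tau$ of $\mu_\tau$ in the inertia coinvariants. For the $i$-th factor of $M$ it is $\sum_\tau\bar\mu_\tau$. The stabilizer of a sum of dominant coweights fixes each of them.
\end{proof}

\subsection{Pappas--Rapoport models}\label{PRmod}

We need a description of splitting models that does not mention a moduli problem. Let $T$ be a flat $\OO$-scheme of finite type with smooth generic fiber and normal special fiber, and let $\xi\in\Pic(T_L)_\QQ$.

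\begin{defin}
A \emph{$\xi$-model} of $T$ is a projective morphism $h:T'\to T$, with $T'$ normal and flat over $\OO$, such that
\begin{enumerate}
\item $h$ is an isomorphism over $T_L$;
\item every irreducible component of $T'_k$ dominates a component of $T_k$;
\item a positive multiple of $\xi$ extends to an $h$-ample line bundle on $T'$.
\end{enumerate}
\end{defin}

\begin{lemm}\label{ximodel}
A $\xi$-model is unique. Its formation commutes with smooth base change on $T$ and with finite extension of $L$. It exists if it exists after a smooth surjective base change, or after a finite extension of $L$.
\end{lemm}

\begin{proof}
Let $j:T^{\rm sm}\to T$ be the smooth locus. Extend a sufficiently divisible multiple of $\xi$ to a line bundle $\mathcal L$ on $T^{\rm sm}$. Two extensions differ by a vertical divisor. Locally on $T$ such a divisor is a multiple of $T_k$, since $T_k$ is normal. So $\Proj\bigoplus_n j_*\mathcal L^n$ does not depend on the extension.

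A $\xi$-model $h$ is an isomorphism outside subsets of codimension at least two in both $T$ and $T'$. If $\mathcal L$ comes from the $h$-ample bundle $\mathcal L'$, it follows that $h_*\mathcal L'^n=j_*\mathcal L^n$. Hence $T'=\Proj\bigoplus_n j_*\mathcal L^n$. This algebra commutes with the base changes in question. Its finite generation, and the required properties of its $\Proj$, descend along faithfully flat maps. Finally $T'_k$ is reduced, being generically reduced and Cartier in a normal scheme, so $T'$ stays normal when $L$ is enlarged.
\end{proof}

Suppose for a moment that $L$ is large enough to split $G$. Then $M=\prod_iM_i$. Fix $i$, a uniformizer $\pi$ of $F_i$, and an ordering $\tau_1,\dots,\tau_e$ of its embeddings. We recall the construction of \cite{PR}, in the form given in \cite{Le}. After replacing $H_i$ by a central extension with simply connected derived group, $\mathcal H_i$ is the fiber at $u=\pi$ of a smooth affine group scheme $\underline{\mathcal H}$ over $\breve\ZZ_p[u]$. For $Q\in\OO[u]$ monic, let $\Gr^Q$ classify $\underline{\mathcal H}$-torsors on the $u$-line trivialized away from $Q=0$. Put
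\[
Q_j=\prod_{a\le j}(u-\tau_a(\pi)).
\]
Then $M_i$ is the closure of its generic fiber in $\Gr^{Q_e}$, and $M_\tau$ is the closure of $\mathcal F_\tau$ in $\Gr^{u-\tau(\pi)}$.

Let $\widetilde M_i$ classify chains of torsors $\mathcal E_0\dashrightarrow\dots\dashrightarrow\mathcal E_e$, with $\mathcal E_0$ trivial, whose $j$-th step is a modification at $u=\tau_j(\pi)$ bounded by $M_{\tau_j}$. This is an iterated, \'etale locally trivial fibration with fibers $M_{\tau_j}$. It is proper, flat and normal. Keeping only $\mathcal E_e$ gives a map $\widetilde M_i\to M_i$, which is an isomorphism over $L$. Put $\widetilde M=\prod_i\widetilde M_i$. Then
\begin{equation}\label{smoothiff}
\widetilde M\text{ is smooth over }\OO\iff\text{all }M_\tau\text{ are smooth.}
\end{equation}

Choose an embedding $\underline{\mathcal H}\subset\GL_r$ with quasi-affine quotient \cite{PZ}. Then $(\mathcal E_1,\dots,\mathcal E_e)$ embeds $\widetilde M_i$ in $\prod_j\Gr^{Q_j}_{\GL_r}$. Let $\mathcal D_j$ be the ample determinant bundle of the $j$-th factor. Over $L$ the points $\tau(\pi)$ are distinct, so the class of $\mathcal D_j$ there is $\lambda_{\tau_1}+\dots+\lambda_{\tau_j}$. Here $\lambda_\tau$ is an ample class on $\mathcal F_\tau$ which does not depend on the ordering, and $\lambda_\tau=0$ if $\tau\notin\Sigma^+$. Thus $\sum_jc_j\lambda_{\tau_j}$ extends to
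\begin{equation}\label{ample}
\sum_{j<e}(c_j-c_{j+1})\mathcal D_j+c_e\mathcal D_e .
\end{equation}
As $\mathcal D_e$ comes from $M_i$, this is relatively ample over $M_i$ when $c_1>\dots>c_e$.

Now assume only that $L$ satisfies (b). Then each $\mathcal F_\tau$ is defined over $L$. The class $\lambda_\tau$ is a multiple of its canonical class, so it is equivariant, and descends through $P$ to a class $\omega_\tau\in\Pic(\Sh_L)_\QQ$. Call $c\in\QQ^{\Sigma^+}$ \emph{regular} if its coordinates are distinct. A regular $c$ orders $\Sigma^+$ by decreasing coordinate; we put the other embeddings last.

\begin{prop}\label{split}
Assume that \textup{(b)} holds and that $M_k$ is irreducible. For $c$ regular, $S$ has a $(\sum c_\tau\omega_\tau)$-model $S(c)$. After enlarging $L$ we have $S(c)\times_SP\simeq\widetilde M\times_MP$, where $\widetilde M$ is formed with the ordering given by $c$.
\end{prop}

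\begin{proof}
The schemes $M_k$, $P_k$ and $S_k$ are normal. By Lemma \ref{irred}, $\widetilde M_k$ is irreducible. With \eqref{ample}, this shows that $\widetilde M$ is the $(\sum c_\tau\lambda_\tau)$-model of $M$ for $L$ large. Apply Lemma \ref{ximodel} to $S\leftarrow P\to M$.
\end{proof}

The $S(c)$ are the \emph{splitting models}. They depend only on the ordering.

\subsection{Toroidal compactifications}

Let $(Y_L,D_L)$ be a smooth toroidal compactification. It maps to $S^*_L$. The local monodromies on $H_1(A,\ZZ)$ around the branches of $D_L$ through a point have the form $1+N_1,\dots,1+N_r$. The $N_a$ generate a cone of the fan, so
\begin{equation}\label{nilp}
N_aN_b=0\text{ for all }a,b,\qquad N_1,\dots,N_r\text{ are linearly independent.}
\end{equation}

\begin{lemm}\label{prop}
In $H^2(Y_{\overline L},\QQ_\ell(1))$, the class of $K_Y+D$ is a positive rational multiple of that of $\omega$.
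\end{lemm}

\begin{proof}
On each geometric simple factor of $\mathfrak g^\der$, the trace form of $V$ is a positive rational multiple of the Killing form. The Galois group of $\QQ$ preserves both forms and permutes the factors transitively. So the multiple, say $a$, is the same for all factors. Let $V^1$ and $\mathfrak g^1$ be the weight one spaces of $\mu$. For $x\in\mathfrak g^\der$ commuting with $\mu$ we get
\[
\tr(x\mid V^1)=\tr_V(\mu x)=a\tr_{\mathfrak g}(\ad\,\mu\circ\ad\,x)=2a\tr(x\mid\mathfrak g^1).
\]
Hence positive powers of $\omega$ and of the canonical bundle agree as automorphic bundles on each connected component. Their canonical extensions are powers of $\omega$ and of $K_Y+D$ \cite{Mu}.
\end{proof}

\section{The canonical bundle of a smooth model}\label{sec3}

\subsection{Specialization of nef adjoint classes}

This subsection is independent of Shimura varieties. Over the complex numbers the next lemma goes back to Wi\'sniewski \cite{Wi}, who combined a dimension count for rational curves with hard Lefschetz. We follow this idea, but work on $Y\times Y$, where no contraction theorem is needed.

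\begin{lemm}\label{nef}
Let $Y$ be smooth and projective over $\OO$, and let $B$ be an ample $\QQ$-line bundle on $Y$. If $K_Y+B$ is nef on $Y_L$, then it is nef on $Y_k$.
\end{lemm}

\begin{proof}
We may take $Y$ connected, of relative dimension $d$. Suppose that $K_Y+B$ is not nef on $Y_k$. Mori's cone theorem \cite[Theorem 1.24]{KM} gives a rational $t>1$ such that $\Theta=K_Y+tB$ is nef on $Y_k$ and has degree zero on some rational curve. Note that $\Theta$ is ample on $Y_L$. Among these rational curves choose $C$ of least $B$-degree, and let $g:\PP^1\to C$ be its normalization. We have $-K_Y\cdot C=tB\cdot C>0$. By \cite[II.1.7]{Ko},
\[
\dim_{[g]}\Hom_\OO(\PP^1,Y)\ \ge\ -K_Y\cdot C+d+1\ \ge\ d+2 .
\]
No deformation of $g$ reaches $Y_L$, where $\Theta$ is ample. So $C$ moves in $Y_k$ in an irreducible family of dimension at least $d-1$.

Every component of a degeneration of these curves is rational and has $\Theta$-degree zero, since $\Theta$ is nef. By minimality, no degeneration is reducible or multiple. We thus obtain a proper normal variety $T$ of dimension at least $d-1$, a $\PP^1$-bundle $U\to T$, and a map $q:U\to Y_k$ \cite[II.2]{Ko}. By bend and break, only finitely many of the curves join two distinct points. So $(q_1,q_2):U\times_TU\to Y_k\times Y_k$ is generically finite onto a subvariety $R$ with
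\[
\dim R=\dim T+2\ge d+1 .
\]

The class $q^*\Theta$ has degree zero on the fibers of $U\to T$, so it comes from $T$. Hence $q_1^*\Theta=q_2^*\Theta$. Write $\theta=c_1(\Theta)$. The projection formula gives
\[
(\theta\otimes1-1\otimes\theta)\cup[R]=0\quad\text{in }H^*(Y_k\times Y_k,\QQ_\ell).
\]
Now $H^*(Y_k,\QQ_\ell)=H^*(Y_{\overline L},\QQ_\ell)$. By hard Lefschetz on $Y_{\overline L}$, each of $\theta$ and $-\theta$ is the raising operator of an $\mathfrak{sl}_2$-action with the usual grading. So is $\theta\otimes1-1\otimes\theta$ on the tensor product. It is therefore injective in degrees less than $2d$. The class $[R]$ has degree $4d-2\dim R\le2d-2$, so $[R]=0$. This is absurd, as $R$ has positive degree for an ample class.
\end{proof}

\subsection{The log canonical bundle}

From now on $(Y,D)$ is a smooth model of $\Sh$, and $Y^\circ=Y\smallsetminus D$. Since $A[N]$ is trivial, Raynaud's criterion \cite[IX, 4.7]{SGA7} shows that inertia at each generic point of $D\cup Y_k$ acts unipotently on $T_\ell A$. In particular it acts through a pro-$\ell$ group, hence tamely.

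\begin{prop}\label{lognef}
$K_Y+D$ is nef on $Y_k$.
\end{prop}

\begin{proof}
Fix an ample $H$ on $Y$ and a rational $\varepsilon>0$. Take $\ell$ so large that $B=\varepsilon H+\frac1\ell D$ is ample, and that on each of the finitely many strata of $D$ the $N_a$ of \eqref{nilp} remain independent modulo $\ell$. Let $h:Y'\to Y$ be the normalization of $Y$ in the covering of $\Sh_L$ that trivializes $A[\ell]$.

We are free to enlarge $L$. By Abhyankar's lemma we may then assume that $h$ is unramified at the generic points of $Y_k$. By purity it is \'etale over $Y^\circ$. Consider a closed point where $D$ has equation $x_1\cdots x_r=0$. The stratum through it is smooth over $\OO$, so the tame local monodromy can be computed on the generic fiber. It is
\[
(n_a)\longmapsto1+\sum n_aN_a\pmod\ell ,
\]
and its kernel consists of the multiples of $\ell$. By \cite[XIII, \S5]{SGA1}, $h$ is given \'etale locally by extracting $\ell$-th roots of $x_1,\dots,x_r$. So $Y'$ is smooth and projective over $\OO$, and
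\[
K_{Y'}+h^*B=h^*(K_Y+D+\varepsilon H).
\]
This class is nef on $Y'_L$ by Lemma \ref{prop}, and thus on $Y'_k$ by Lemma \ref{nef}. Hence $K_Y+D+\varepsilon H$ is nef on $Y_k$ for every $\varepsilon$.
\end{proof}

\subsection{The map to the canonical model}

We now assume that the $\mu$-ordinary locus is dense in $S_k$. This is used only in the next lemma. Let $W$ be the normalization of the closure of the graph of $Y_L\to S^*_L$, with projections
\[
Y\overset{\alpha}{\longleftarrow}W\overset{\beta}{\longrightarrow}S^* .
\]
Both are projective and birational, and $\alpha$ is an isomorphism over $L$.

\begin{lemm}\label{nocontr}
The strict transform $Z\subset W$ of an irreducible component of $S^*_k$ is not contracted by $\alpha$.
\end{lemm}

\begin{proof}
By (S2) and density, $\beta$ identifies a dense open subset of $Z$ with an open subset of the $\mu$-ordinary locus of $S_k$. If $Z$ is contracted, this subset contains a smooth connected curve $C$ which $\alpha$ maps to a closed point $y$.

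Let $R$ be the henselization of $Y$ at $y$, and put $\Omega=\Spec R\smallsetminus(D\cup Y_k)$. By Abhyankar's lemma, the monodromy group of $T_\ell A$ on $\Omega$ is commutative and generated by the inertia groups. It is therefore unipotent. Now $\Omega$ is the generic fiber of the normal flat scheme $\beta^{-1}(S)\times_Y\Spec R$, on which $T_\ell A$ is lisse. So the monodromy is unipotent on that scheme, and hence on $C$, which maps to it. The geometric monodromy on $C$ is also semisimple \cite[3.4.1]{De}, so it is trivial.

By the Lang--N\'eron theorem there is then an abelian variety $A_0/k$ and an isogeny $A_0\times C\to A|_C$. We claim that its kernel has only finitely many distinct fibers. For the prime-to-$p$ part this is clear. The $p$-part is killed by a fixed $p^n$, and by (S3) it is the kernel of a map from $A_0[p^\infty]$ to one of finitely many $p$-divisible groups $\mathbb X$. It depends only on the class of that map in the finite set $\Hom(A_0[p^\infty],\mathbb X)/p^n$, which proves the claim.

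The kernel is therefore constant along $C$. So $A|_C$ is constant, and by rigidity so are its polarization and level structure. This contradicts the finiteness of $S\to\mathcal A$.
\end{proof}

\begin{theor}\label{map}
The identity of $\Sh_L$ extends to a projective morphism $f:Y^\circ\to S$. It maps the irreducible components of $Y^\circ_k$ birationally onto those of $S_k$. Moreover $M_k$ is irreducible.
\end{theor}

\begin{proof}
Work with one connected component of $Y$, so that $Y_k$ is irreducible. Only one component $Z$ of $W_k$ is not contracted by $\alpha$. By Lemma \ref{nocontr}, $S^*_k$ is irreducible, with strict transform $Z$. All other components of $W_k$ are contracted by both $\alpha$ and $\beta$.

Extend $\omega|_{Y_L}$ to a line bundle $\mathcal N$ on the regular scheme $Y$. By Lemma \ref{prop} and Proposition \ref{lognef}, $\mathcal N$ is nef on both fibers. Write
\[
\alpha^*\mathcal N\simeq\beta^*\omega\,(\Delta),
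\]
with $\Delta$ a Cartier divisor supported on $W_k$. As $Z$ has multiplicity one in the principal divisor $W_k$, we may assume that $Z$ does not occur in $\Delta$. Then $\Delta$ is exceptional for $\alpha$ and for $\beta$. Also $-\Delta$ is $\alpha$-nef and $\Delta$ is $\beta$-nef. The negativity lemma (\cite[3.39]{KM}, \cite[Lemma 2.14]{BMP}) gives $\Delta\ge0$ and $\Delta\le0$. So $\beta^*\omega\simeq\alpha^*\mathcal N$. But $\beta^*\omega$ is $\alpha$-ample. Hence $\alpha$ is finite and birational, so it is an isomorphism, and we obtain $f:Y\to S^*$.

Since $D$ is the closure of $D_L$, we have $f^{-1}(S)\subset Y^\circ$, with complement of codimension at least two. By purity $T_\ell A$ extends over $Y^\circ$. Every closed point of $Y^\circ_k$ lifts to an $\OO$-point of $Y^\circ$. The corresponding abelian variety has good reduction by the N\'eron--Ogg--Shafarevich criterion, so the point maps to $S$. Thus $f^{-1}(S)=Y^\circ$.

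As $S$ is normal, $f$ has connected fibers. As $Y^\circ_k$ is normal, $f_k$ factors through a surjection onto the normalization of $S_k$. So $S_k$ is unibranch, and by (S1) so is $M_k$. Being connected, $M_k$ is irreducible.
\end{proof}

\section{The nearby cycles}\label{sec4}

We keep the morphism $f$ of Theorem \ref{map}. Let $\Psi_S$ and $\Psi_M$ be the nearby cycles of $\QQ_\ell$ on $S$ and $M$. They have the same pullback to $P_k$. Since $Y^\circ$ is smooth and $f$ is proper and an isomorphism over $L$,
\begin{equation}\label{psi}
\Psi_S=Rf_{k*}\QQ_\ell ,
\end{equation}
with trivial action of $\Gal(\overline L/L)$.

\subsection{The field of definition}

\begin{prop}\label{field}
Condition \textup{(b)} holds.
\end{prop}

\begin{proof}
By \eqref{psi} and (S1), $\Gal(\overline L/L)$ acts trivially on the cohomology sheaves of $\Psi_M$. It therefore acts unipotently on $H^2(M_{\overline L},\QQ_\ell(1))$. This space has the classes $c_1(\mathcal F_\tau)$ as a basis, and the action permutes them as it permutes $\Sigma^+$. A unipotent permutation is trivial, so each $\tau\in\Sigma^+$ is fixed.
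\end{proof}

The classes $\omega_\tau$ and the models $S(c)$ are thus defined over $L$. We extend each $\omega_\tau$ to a class on the regular scheme $Y^\circ$.

\subsection{Cohomology of the fibers}

Let $X_w\subset M_k$ be the closure of an Iwahori orbit. Let $\IC_w$ be its intersection complex, normalized to be $\QQ_\ell$ in degree zero on the open orbit. The next lemma is classical (compare \cite{Ha}); we recall the argument.

\begin{lemm}\label{IC}
The cohomology and the stalks of $\IC_w$ lie in even degrees, and $H^*(X_w,\IC_w)$ surjects onto the cohomology of every stalk.
\end{lemm}

\begin{proof}
By equivariance it suffices to treat a point $m$ fixed by the maximal torus and by loop rotation. Let $\rho:\widetilde X\to X_w$ be a Demazure resolution. Choose a generic cocharacter of the extended torus which contracts a neighbourhood of $m$ to $m$ as $t\to0$. It has finitely many fixed points on $\widetilde X$, so the limits as $t\to\infty$ give a paving of $\widetilde X$ by affine spaces. The only point of $X_w$ tending to $m$ as $t\to\infty$ is $m$ itself. So $\rho^{-1}(m)$ and its complement are unions of cells. Hence $H^*(\widetilde X)\to H^*(\rho^{-1}(m))$ is a surjection between spaces concentrated in even degrees. Finally, $\IC_w$ is a direct summand of $R\rho_*\QQ_\ell$.
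\end{proof}

\begin{prop}\label{H2}
For every $s\in S(k)$, the classes $c_1(\omega_\tau)$, $\tau\in\Sigma^+$, span $H^2(f^{-1}(s),\QQ_\ell(1))$.
\end{prop}

\begin{proof}
The complex $\Psi_M[d]$ is perverse and Iwahori-equivariant \cite[\S10]{PZ}. So $\Psi_M$ is an iterated extension of complexes $\IC_w[\dim X_w-d]$. By \eqref{psi}, $Rf_{k*}\QQ_\ell[d]$ is perverse, which means that $f_k$ is semismall. Since $Y^\circ_k$ is smooth, the simple constituents of this perverse sheaf have supports of even codimension \cite{BM}. By (S1) the same holds on $M_k$, so all the shifts $\dim X_w-d$ are even.

By Lemma \ref{IC}, the long exact sequences attached to these extensions break into short exact sequences, both globally and on stalks. It follows by induction that
\[
H^2(M_{\overline L},\QQ_\ell)=H^2(M_k,\Psi_M)\longrightarrow\mathcal H^2(\Psi_M)_m
\]
is surjective for each $m\in M(k)$. After twisting, the source is spanned by the $c_1(\lambda_\tau)$.

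Choose a point of $P(k)$ above $s$, and let $m$ be its image. Then
\[
\mathcal H^2(\Psi_M)_m\simeq\mathcal H^2(\Psi_S)_s=H^2(f^{-1}(s),\QQ_\ell).
\]
This isomorphism matches $c_1(\lambda_\tau)$ with $c_1(\omega_\tau)$, because the two classes have the same pullback to $P_L$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm2}]
The morphism is given by Theorem \ref{map}. Let $H$ be ample on $Y$ and let $s\in S(k)$. By Proposition \ref{H2} there is $c\in\QQ_\ell^{\Sigma^+}$ such that
\[
H\cdot C=\sum_\tau c_\tau\,(\omega_\tau\cdot C)\qquad\text{for every curve }C\subset f^{-1}(s).
\]
These equations have rational coefficients, so we can take $c$ rational. Then $\sum c_\tau\omega_\tau$ is ample on the projective scheme $f^{-1}(s)$. Ampleness is an open condition, so we can also take $c$ regular. The class $\sum c_\tau\omega_\tau$ is then $f$-ample over an open neighbourhood $U$ of $s$. By Theorem \ref{map}, $f^{-1}(U)$ is a $(\sum c_\tau\omega_\tau)$-model of $U$. By Lemma \ref{ximodel} it is $S(c)|_U$.
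\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that a smooth model exists. Condition (b) is Proposition \ref{field}. To prove (a) we may enlarge $L$. By (S1) there is $s\in S(k)$ corresponding to the unique closed $\mathcal G$-orbit of $M_k$. By Theorem \ref{thm2}, some $S(c)$ is smooth above a neighbourhood of $s$. By Proposition \ref{split}, the corresponding $\widetilde M$ is smooth above the closed orbit. The image in $M_k$ of the non-smooth locus of $\widetilde M$ is closed and $\mathcal G$-stable, and it misses the closed orbit. So it is empty, and \eqref{smoothiff} gives (a).

Conversely, assume (a) and (b). Then $\widetilde M$ is smooth with connected special fiber, so $M_k$ is irreducible. By Proposition \ref{split} the $S(c)$ exist over $\OO$ and are smooth. If $\Sh$ is compact, then $S$ is projective \cite{MP}, and so is $S(c)$.
\end{proof}

\begin{rema}
If each $F_i$ has at most one embedding in $\Sigma^+$, then $S(c)=S$. In that case any smooth model satisfies $Y\smallsetminus D=S$, however ramified $L$ is. This applies in particular at hyperspecial level.
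\end{rema}

\appendix

\section{The case (AR)}

\subsection{Proof of Corollary \ref{corAR}}

In odd dimension $G$ is quasi-split at $p$, and the given level is special over $\breve\QQ_p$. So $M_k$ is a single normal Schubert variety, and the $\mu$-ordinary locus is dense by \cite[Corollary 1.3.16]{KMS}. By hypothesis there is a $\tau\in\Sigma^+$ for which $H_i$ is a ramified unitary group and $\mathcal H_i$ comes from a self-dual lattice. This triple is neither hyperspecial nor exotic, so Theorem \ref{thm1} excludes every smooth model.

On the other hand, at a special level inertia acts on $\Psi_M$ through a finite quotient (\cite[\S10]{PZ}, \cite[\S5]{Le}). By (S1) the same holds for the perverse sheaf $\Psi_S[d]$. If $\Sh$ is compact, it holds for $H^*(\Sh_{\overline L},\QQ_\ell)=H^*(S_k,\Psi_S)$. \qed

\subsection{The case of $U(2,1)$}

Take a prime of $F^+$ of degree one which ramifies in $F$, with uniformizer $\pi=-\overline\pi$ and signature $(2,1)$, and take definite signatures elsewhere. Near its singular point, $M$ is the scheme of symmetric $3\times3$ matrices of rank at most one and trace $2\pi$ \cite{Pa}, that is,
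\[
\{x^2+y^2+z^2=2\pi\}/\pm1 .
\]
The involution acts by $-1$ on the vanishing cycle of the quadric. So $\Psi_S=\QQ_\ell$, exactly as if $S$ were smooth, and rational cohomology sees no obstruction.

Yet this very equality rules out a smooth model. By \eqref{psi} the fibers of $f$ would have no $H^2$, so they would be finite. Then $f$ would be an isomorphism onto the singular scheme $S$.

\end{document}
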